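# Polytopes with no loop-free orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapranov and Voevodsky proposed to turn a convex polytope into a pasting diagram by orienting its faces with a generic frame. Laplante-Anfossi, Medina-Mardones and Padrol identified cellular loops as the obstruction, and built polytopes on which every frame creates one. We show that loops can be forced by the face lattice alone. In every sufficiently large dimension $d$, there is a polytope on which every orientation of the faces, whether or not it comes from a frame, has $k$-loops for all $1\le k\le d-3$. Its face lattice therefore underlies no Steiner diagram. For frames, we obtain the same conclusion in every realization of a suitable combinatorial type for each $d\ge4$. This range of dimensions and degrees is optimal.

## 1. Introduction

Many of the diagrams that govern composition in higher categories are carried by convex polytopes. Kapranov and Voevodsky [KV91] proposed that every polytope carries a pasting diagram, with its faces oriented by a generic frame. Laplante-Anfossi, Medina-Mardones and Padrol [LMP25] proved that a framed polytope defines a diagram in the sense of Steiner [Ste04] exactly when it has no cellular loop. From dimension 4 onward, they also constructed polytopes on which every admissible frame produces a loop [LMP25, §3.6].

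Their construction depends on carefully chosen coordinates, and it concerns only orientations induced by frames. Two ways of rescuing the conjecture thus remain: one may change the realization, or abandon frames and orient the faces by any rule at all. The second is a real gain in freedom. For instance, ordering the vertices orients the boundary of any simplicial polytope without loops. Our main result, proved in Part 3, shows that this freedom does not suffice.

*Theorem.* There is an integer $d_0$ such that, for every $d\ge d_0$, some $d$-polytope has a $k$-loop for every $1\le k\le d-3$ and every orientation of its faces.

These polytopes underlie no Steiner diagram. Consequently they underlie no parity complex in the formulation of [Cam26]. Although frames turn them into regular directed complexes [LMP25, Part 8], no orientation makes them dimension-wise acyclic in the sense of [HK24].

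The proof has two steps. In Part 2 we find a finite system of circles and tangent lines in $\mathbb R^3$ that has a loop however it is oriented. In Part 3 we use structural Ramsey theory to replace the circles by faces of a single polytope. Gallai's theorem was applied to tangent circles, for a coloring problem, in [DKKSW22]. Our polytopes are spanned by segments inside a variant of the wedge products of Rörig and Ziegler [RZ11].

The integer $d_0$ comes from Ramsey numbers, and we do not know whether one can take $d_0=4$. For frames we do reach dimension 4. In Part 4 we prove the following.

*Theorem.* For every $d\ge4$ there is a $d$-polytope $P$ such that every polytope combinatorially equivalent to $P$, with every admissible frame, has a $k$-loop for every $1\le k\le d-3$.

A framed $d$-polytope has no cellular loops in any other degree, and none at all if $d\le3$ [LMP25, §3.3]. So the range of degrees is optimal in both theorems, and the range of dimensions is optimal in the second. That proof combines the six-point loop of [LMP25] with Richter-Gebert's building blocks for 4-polytopes [RG96] and the stamps of Below and Dobbins [Bel02, Dob17].

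### Preliminaries

We follow the terminology of [LMP25, Part 2]. An *$f$-orientation* orients every face of a polytope, with vertices oriented positively. It splits the facets of each face $F$ into a *source* $\mathrm s(F)$ and a *target* $\mathrm t(F)$. A facet $E$ is in the source if its orientation, followed by an inner-pointing vector, gives that of $F$. For a polygon, the source consists of the edges directed along its boundary orientation.

Draw an arrow $E\to F$ if $E\in\mathrm s(F)$, and an arrow $F\to E$ if $E\in\mathrm t(F)$. A *$k$-loop* is a directed cycle of $k$-faces and $(k+1)$-faces. For a framed polytope, its $(k+1)$-faces form a cellular $k$-loop in the sense of [LMP25, §3.2]. For any $f$-orientation, a $k$-loop prevents the basis of faces from being loop-free in Steiner's sense.

## 2. Loops of tangent circles

We introduce marked circles and their orientations in §2.1. In §2.2 we study orientations that are constant on parallel lines, and in §2.3 we reduce the general case to this one.

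### 2.1. Marked circles

**2.1.1.** Let $T$ consist of the nine vectors in the orthonormal triples

$$
\{e_1,e_2,e_3\},\qquad
\tfrac13\{(1,2,2),(2,1,-2),(2,-2,1)\},\qquad
\tfrac1{13}\{(3,4,12),(4,-12,3),(12,3,-4)\}.
$$

Choosing one vector from each triple always gives a basis of $\mathbb R^3$. Indeed, ratios of coordinates lie in $\{\pm1,\pm2,\pm\frac12\}$ for vectors of the second triple, and never do for those of the third. The cross product of two such vectors therefore has no zero coordinate.

**2.1.2.** A *contact element* is a pair $(x,t)\in\mathbb Z^3\times T$. We regard it as the line through $x$ with direction $t$, marked at $x$. A *marked circle* is a circle in $\mathbb R^3$ together with four contact elements tangent to it at their marked points, two with a direction $t$ and two with another direction $t'$. The four marked points are distinct and form two antipodal pairs.

For $t\ne t'$ in $T$, the rational vectors

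$$a=t'-\langle t,t'\rangle t,\qquad b=t-\langle t,t'\rangle t'$$

have equal lengths. Let $D$ be a common denominator of all of them. The elements $(\pm Da,t)$ and $(\pm Db,t')$ then mark a circle centered at the origin, which we call the *standard circle* of $t$ and $t'$.

**2.1.3.** For a finite set $X\subset\mathbb Z^3$, let $\mathcal C(X)$ be the incidence graph between $X\times T$ and the marked circles whose marked points lie in $X$.

An *orientation* of $\mathcal C(X)$ chooses one of the directions $\pm t$ for each element $(x,t)$, and a sense of rotation for each marked circle. An element of a circle is a *source* if it points along the sense of rotation, and a *target* otherwise. We direct the graph from sources to circles and from circles to targets.

A *move* $(x,t)\to(x',t')$ goes from a source to a target of the same circle. It is *straight* if $t=t'$.

### 2.2. Uniform orientations

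**2.2.1.** We use the canonical form of Gallai's theorem.

*Theorem* ([DGPV83]). For every finite $Y\subset\mathbb Z^3$ there is a finite $X\subset\mathbb Z^3$ with the following property. For every equivalence relation $\sim$ on $X$, there are a homothetic copy $c+\lambda Y\subseteq X$, with $\lambda$ a positive integer, and a linear subspace $U$, such that for $y,y'\in Y$,

$$c+\lambda y\sim c+\lambda y'\iff y-y'\in U.$$

**2.2.2.** An orientation is *uniform* if the direction chosen for $(x,t)$ depends only on $t$. In that case each antipodal pair on a marked circle consists of a source and a target.

*Lemma.* There is a finite $X\subset\mathbb Z^3$ such that every uniform orientation of $\mathcal C(X)$ admits a nonempty cyclic sequence of moves

$$(x_i,t_i)\to(x_i',t_{i+1}),\qquad i\in\mathbb Z/n,$$

in which $(x'_1,\dots,x'_n)$ is a permutation of $(x_1,\dots,x_n)$.

*Proof.* Let $Y$ be the set of marked points of the standard circles, and take $X$ from §2.2.1. Fix a uniform orientation. Write $x\sim x'$ if each of these points can be reached from the other by a chain of straight moves. Consecutive moves in such a chain must match in their points, but may have different directions. Take $c,\lambda,U$ for this relation, and put $r=\lambda D$.

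Let $u_1,u_2,u_3$ be one of the three triples, with the signs chosen by the orientation. For $i\ne j$, there is a circle marked at $c\pm ru_i$ with direction $u_j$, and at $c\pm ru_j$ with direction $u_i$. If it turns from $u_i$ towards $u_j$, then its element at $c+ru_i$ is a source and its element at $c+ru_j$ is a target.

The three circles thus define a tournament on $\{1,2,3\}$. Some index $i$ wins once and loses once. There are then straight moves in both directions between $c+ru_i$ and $c-ru_i$, so $u_i\in U$. Hence $U$ contains a vector from each triple. By §2.1.1, all points of $c+\lambda Y$ are equivalent.

For any $t\ne t'$, the image of their standard circle now provides a move from direction $t$ to direction $t'$ between equivalent points. Choose a cyclic sequence of such moves whose directions run through all of $T$. For each of them, choose a chain of straight moves from its final point back to its initial point. Insert each of these straight moves into the cyclic sequence at a place where the current direction is its own. The directions still match, and every point now occurs equally often as an initial point and as a final point. ∎

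### 2.3. Arbitrary orientations

**2.3.1.** A *combinatorial subspace* of dimension $M$ in $X^N$ is obtained from a word in the letters of $X$ and $M$ variables, each of which occurs, by substituting letters for the variables. For $M=1$ it is a *combinatorial line*.

*Theorem* ([GR71]). Given a finite set $X$, an integer $M$ and a finite number of colors, there is an $N$ such that every coloring of the combinatorial lines of $X^N$ has an $M$-dimensional combinatorial subspace whose lines all have the same color.

**2.3.2.** *Theorem.* There is a finite $V\subset\mathbb Z^3$ such that every orientation of $\mathcal C(V)$ has a directed cycle.

*Proof.* Take $X$ from §2.2.2, and fix one cyclic sequence for each uniform orientation. Let $M\ge2$ bound their lengths. Apply §2.3.1 with the orientations of $\mathcal C(X)$ as colors, and let $V=X+\dots+X$, with $N$ summands.

Fix an orientation of $\mathcal C(V)$. Summing the coordinates along a combinatorial line gives a homothety $X\to V$ of positive ratio. It preserves directions and marked circles, so it pulls our orientation back to $\mathcal C(X)$. Color the line by this pullback.

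A monochromatic subspace yields a map $\varphi\colon X^M\to V$ whose restriction to every coordinate line is such a homothety, always with the same pullback $o$. The word $(x,x',x,\dots,x)$ represents $x$ on one coordinate line and $x'$ on another. Hence $o$ is uniform.

Let $(x,t)\to(x',t')$ be a move of $o$, and let $w'$ be obtained from $w\in X^M$ by changing one letter $x$ to $x'$. Then

$$(\varphi(w),t)\to(\varphi(w'),t')$$

is a move in $\mathcal C(V)$.

Take the cyclic sequence chosen for $o$. Start with direction $t_1$ and a word containing $x_1,\dots,x_n$ in distinct coordinates. Perform the moves in order, applying the $i$th to the coordinate that holds $x_i$. We arrive at a permutation of the original word, again with direction $t_1$, so the procedure can be repeated indefinitely. This is an infinite directed walk in a finite graph. ∎

## 3. Loops for every orientation

Fix $V$ as in §2.3.2. In §3.1 we construct polytopes whose edges and 2-faces include copies of the contact elements and circles of $\mathcal C(V)$. We show in §3.2 that cycles lift to these polytopes, and we prove the main theorem in §3.3.

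### 3.1. From circles to faces

**3.1.1.** For a contact element $e=(x,t)$ and a point $g\in V$, define a segment in $\mathbb R^4$ and an affine function by

$$
\bar e=\bigl\{(x+st,\ |x|^2+2s\langle x,t\rangle)\ :\ |s|\le\tfrac14\bigr\},
\qquad
\ell_g(z,h)=h-2\langle g,z\rangle+|g|^2 .
$$

On $\bar e$, the function $\ell_g$ equals $|x-g|^2+2s\langle x-g,t\rangle$. It vanishes identically if $g=x$, and is positive otherwise.

Let $Z$ be a marked circle with center $c$ and radius $r$. Its four segments lie on the graph of the affine function $z\mapsto2\langle c,z\rangle-|c|^2+r^2$ over the plane of $Z$. Their convex hull $\bar Z$ is therefore a polygon. Each segment is an edge of $\bar Z$, exposed by the corresponding function $\ell_x$.

Projection to $\mathbb R^3$ identifies orientations of $\bar e$ and $\bar Z$ with those of $e$ and $Z$. The projected polygon lies on the same side of each marked tangent as the circle. Thus $\bar e$ is in the source of $\bar Z$ exactly when $e$ is a source of $Z$.

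**3.1.2.** A *structure* is a finite set $H$ equipped with:

1. a *type* map $\kappa\colon H\to V$;
2. for each $e=(x,t)\in V\times T$, a family $R_e$ of subsets of $H$, each having one element of every type other than $x$, and none of type $x$.

A *copy* of a structure in $H$ is an induced substructure isomorphic to it.

Let $A_e$ be the structure with one element of every type other than $x$, whose underlying set belongs to $R_e$, with all other families empty. For a marked circle $Z$, let $A_Z$ have one element of every type. For each $e=(x,t)$ in $Z$, its family $R_e$ consists of the complement of the element of type $x$. Its other families are empty.

**3.1.3.** For $S\subseteq H$, define an affine embedding $\iota_S\colon\mathbb R^4\to\mathbb R^4\times\mathbb R^H$ by

$$\iota_S(p)=\Bigl(p,\ \sum_{u\in S}\ell_{\kappa(u)}(p)\,e_u\Bigr).$$

Let $P(H)$ be the convex hull of all the segments $\iota_S(\bar e)$ with $S\in R_e$.

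*Lemma.* If $S$ is a copy of $A_e$, then $\iota_S(\bar e)$ is an edge of $P(H)$. If $W$ is a copy of $A_Z$, then $\iota_W(\bar Z)$ is a 2-face. In the latter case, for $e=(x,t)$ in $Z$, deleting the element of type $x$ from $W$ gives a copy $S$ of $A_e$, and $\iota_S=\iota_W$ on $\bar e$.

*Proof.* The last assertion follows from the definitions, since $\ell_x$ vanishes on $\bar e$. On a generating segment $\iota_S(\bar e)$, the coordinates indexed by $S$ are positive and the other $H$-coordinates vanish. For any $W\subseteq H$, the points of $P(H)$ whose $H$-coordinates vanish outside $W$ therefore form a face. This face is the convex hull of the generating segments with $S\subseteq W$. For a copy of $A_e$ or $A_Z$, these are exactly the stated segments. ∎

### 3.2. Lifting cycles

**3.2.1.** Let $\gamma=(e_1,Z_1,\dots,e_n,Z_n)$ be a cycle in the undirected graph $\mathcal C(V)$, so that $e_j$ and $e_{j+1}$ belong to $Z_j$. Extend the indices periodically to $\mathbb Z/2n$.

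*Lemma.* There is a structure $B_\gamma$ containing copies $W_j$ of $A_{Z_j}$, for $j\in\mathbb Z/2n$, such that $W_{j-1}\cap W_j$ is a copy of $A_{e_j}$.

*Proof.* Let $x_j$ be the marked point of $e_j$, and note that $x_j\ne x_{j+1}$. For $g\in V$, let $a(g,j)$ be the first index in the list $j,j-1,j-2,\dots$ at which $g$ occurs. If there is none, put $a(g,j)=*$. Set

$$W_j=\{(g,a(g,j)):g\in V\},$$

with types given by the first entry.

For $1\le r\le n$, the sets $W_i$ and $W_{i+r}$ differ exactly in the types $x_{i+1},\dots,x_{i+r}$. Indeed, for such a type $g$ we have

$$a(g,i)\in(i-n,i],\qquad a(g,i+r)\in(i,i+r],$$

and these ranges are disjoint modulo $2n$. In particular, two of the sets with distinct, nonconsecutive indices differ in at least two types.

Let $B_\gamma$ be the union of the $W_j$. For each $j$ and each $e=(x,t)$ in $Z_j$, put into $R_e$ the set obtained from $W_j$ by deleting its element of type $x$.

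Suppose that a set put into $R_e$ by $W_i$ is contained in $W_j$, with $i\ne j$. Then $W_i$ and $W_j$ differ only in type $x$. They are therefore consecutive, and $x$ is the marked point of the element of $\gamma$ between $Z_i$ and $Z_j$. Since $Z_i$ has only one element at $x$, that element is $e$. So the same set was already put into $R_e$ by $W_j$. Thus $W_j$ is an induced copy of $A_{Z_j}$, and the assertion about intersections follows. ∎

### 3.3. Loop inevitability without frames

**3.3.1.** The Nešetřil–Rödl theorem [NR77, AH78] states the following. For finite linearly ordered structures $A$ and $B$ in a finite relational language, there is another such structure $H$ for which every 2-coloring of the copies of $A$ in $H$ is constant on the copies of $A$ in some copy of $B$.

The same conclusion holds for the structures of §3.1.2 when $A$ is one of the $A_e$ or $A_Z$. To see this, encode types by unary relations and the families $R_e$ by symmetric relations. Order $A$ and $B$ by type first, so that every copy of $A$ in $B$ is an ordered copy. Then discard from $H$ all elements and related tuples that lie in no copy of $B$. What remains is a structure in our sense, and the copies of $B$ are still induced.

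**3.3.2.** *Theorem.* There is a polytope for which every $f$-orientation has a 1-loop.

*Proof.* Let $B$ be the disjoint union of the $B_\gamma$ over all cycles $\gamma$ of $\mathcal C(V)$. Apply §3.3.1 successively to all the $A_e$ and $A_Z$. We obtain a structure $H$ such that, whenever the copies of each of them are 2-colored, some copy of $B$ is monochromatic for each of these colorings.

Fix an $f$-orientation of $P(H)$. Color a copy $S$ of $A_e$ by the orientation of $e$ obtained by pulling back along $\iota_S$. Color the copies of $A_Z$ in the same way. Choose a copy of $B$ as above. Its colors define an orientation of $\mathcal C(V)$, where elements and circles not represented in $B$ are oriented arbitrarily.

By §2.3.2, this orientation has a directed cycle $\gamma$. By §3.1.3 and §3.2.1, our copy of $B_\gamma$ gives a closed walk of edges and 2-faces of $P(H)$ that goes twice around $\gamma$. By §3.1.1, each step of this walk has the same direction as the corresponding step of $\gamma$. The walk is therefore directed, and it contains a 1-loop. ∎

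**3.3.3.** To reach all degrees, recall the following description [LMP25, §8.1]. The incidence signs of an $f$-orientation have product $-1$ around every interval of length two in the face lattice. Conversely, every such assignment of signs that is positive on the covers of $\emptyset$ comes from an $f$-orientation.

*Theorem.* Let $P$ be as in §3.3.2, and let $n=\dim P$. For every $d\ge2n+1$, there is a $d$-polytope for which every $f$-orientation has a $k$-loop for every $1\le k\le d-3$.

*Proof.* Take the join $P*P^\circ*\Delta$, where $P^\circ$ is a polar of $P$ and $\Delta$ is a possibly empty simplex with $d-2n-1$ vertices. Fix an $f$-orientation.

Consider an interval of the face lattice that is isomorphic to the face lattice of $P$ or to its opposite. Transport the incidence signs to $P$. Reversing all the signs at suitable vertices makes them positive on the covers of $\emptyset$. This preserves the product rule and does not affect the signs between edges and 2-faces. By §3.3.2, the interval contains a directed cycle at the corresponding two ranks.

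For a face $K$ of $P^\circ*\Delta$, possibly empty, the interval $[K,P*K]$ thus contains a $(\dim K+2)$-loop. This covers $1\le k\le d-n+1$. For a face $K$ of $P*\Delta$, the interval $[K,P^\circ*K]$ contains a $(\dim K+n-2)$-loop. This covers $n-3\le k\le d-3$. The two ranges overlap. ∎

**3.3.4.** *Remark.* These polytopes are neither simplicial nor simple. Ordering the vertices of a simplicial polytope makes its boundary a subcomplex of an oriental, which is loop-free [Ste04, Ex. 3.8]. The simple case follows by polarity. We do not know whether every simplicial or simple polytope has an $f$-orientation that is both loop-free and unital.

## 4. Loops in every realization

In §4.1 we construct a simple 4-polytope that has loops for a projective generalization of frames. We then force its geometry by combinatorial means. The shapes of polygons are fixed in §4.2, and the way they fit together is fixed in §4.3.

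### 4.1. Projective frames

**4.1.1.** Identify $\mathbb R^4$ with $\{1\}\times\mathbb R^4\subset\mathbb R^5$. Spans of faces are linear spans in $\mathbb R^5$.

Let $\xi=(\xi_0,\xi_1,\xi_2)$ be independent linear functionals on $\mathbb R^5$. None of them is required to be positive on the polytope. An edge is *generic* if $\xi_0,\xi_1$ are independent on its span. A 2-face is *generic* if all three functionals are independent on its span.

A generic edge $E$ is annihilated by a unique functional

$$m_E\in\xi_2+\operatorname{span}(\xi_0,\xi_1).$$

If $F\supset E$ is a generic 2-face, we call $E$ a *$\xi$-source* or a *$\xi$-target* of $F$ according as $m_E$ is positive or negative on $F\setminus E$. A *$\xi$-loop* is a 1-loop of generic faces for these notions. For $E=[a,b]$ we have

$$m_E(c)=\frac{(\xi_0\wedge\xi_1\wedge\xi_2)(a,b,c)}{(\xi_0\wedge\xi_1)(a,b)}. \tag{1}$$

Invertible triangular changes of $\xi$ multiply all the $m_E$ by one scalar, so they preserve loops up to reversal. We may therefore restrict to the compact set of orthonormal triples.

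**4.1.2.** We use the configuration of [LMP25, §3.6], whose points $p_1,\dots,p_6$ are the columns of

$$
\begin{pmatrix}
-3&-2&-1&1&2&3\\
-1&1&0&0&1&-1\\
-1&1&0&0&-1&1\\
0&0&1&1&0&0
\end{pmatrix}.
$$

Their only affine dependence is $p_1+p_2+5p_4=5p_3+p_5+p_6$. The facets of their convex hull are thus the tetrahedra with two vertices in $\{p_1,p_2,p_4\}$ and two in $\{p_3,p_5,p_6\}$.

Let $q_i\in\mathbb R^3$ be $p_i$ with its last coordinate deleted. The points $q_3,q_4$ lie inside the tetrahedron $q_1q_2q_5q_6$, so all facets other than $p_1p_2p_5p_6$ are upper facets. These contain the triangles

$$123,\quad236,\quad246,\quad456,\quad145,\quad135. \tag{2}$$

In the plane of the first two coordinates, each triangle in this cyclic list lies above the edge shared with its predecessor and below the edge shared with its successor.

**4.1.3.** As in [LMP25, §3.6], we cover all frames by finitely many copies of this loop.

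*Proposition.* There is a simple 4-polytope $Q$ with rational vertices that has a $\xi$-loop for every $\xi$.

*Proof.* We first construct a simplicial polytope with this property.

Given $\xi$, choose a point $p$ on the unit sphere such that $\xi_0(p)\ne0$ and $\xi$ is independent on the span of the tangent hyperplane at $p$. A generic point will do. Subtract multiples of $\xi_0$ from $\xi_1$ and $\xi_2$ so that they vanish at $p$. They are then independent on the tangent directions $p^\perp$. Choose an isomorphism $L\colon\mathbb R^3\to p^\perp$ that pulls them back to the first two coordinates, and put

$$a_i=p+\delta L(q_i).$$

On these points, the numerator of (1) divided by $\delta^2$ and its denominator divided by $\delta$ are polynomials in $\delta$ and in the entries of $\xi,p,L$. At $\delta=0$ they equal $\xi_0(p)$ times the corresponding planar determinants of the $q_i$. The triangles (2) therefore satisfy the strict inequalities of a loop for all small $\delta>0$, uniformly over a neighborhood of $(\xi,p,L)$.

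By compactness, finitely many choices $(p^j,L^j)$ serve all orthonormal triples, each on a compact subset. We may assume there are at least two. After small rotations, the $p^j$ are distinct.

For small $\delta$, each cluster of six points spans a tetrahedral facet of the convex hull of all the clusters. Push its points $a_3,a_4$ outward by $\eta p^j$. For small $\eta>0$, this facet is replaced by the upper facets described in §4.1.2, and all the inequalities persist. Finally, perturb to rational points in general position. Simplex facets survive, so we obtain a rational simplicial polytope $Q_0$ with a $\xi$-loop for every $\xi$.

Let $Q$ be a rational cross-section of the cone dual to the cone over $Q_0$. It is simple. A triple of functionals for $Q$ can be written $\xi'=(v_4,v_3,v_2)$, where $v_0,\dots,v_4$ is a basis of $\mathbb R^5$. Let $\xi_0,\dots,\xi_4$ be the dual basis.

The span of a dual face is the annihilator of the span of the original face. Hence an edge or 2-face of $Q_0$ is generic for $\xi=(\xi_0,\xi_1,\xi_2)$ exactly when its dual is generic for $\xi'$.

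For generic $E\subset F$, the functional $m_{F^*}$ is a vector $u\in\operatorname{span}F$ lying in $v_2+\operatorname{span}(v_3,v_4)$. Thus $m_E(u)=1$. Take $\nu\in E^*\setminus F^*$, so that $\nu$ is positive on $F\setminus E$. On $\operatorname{span}F$ we have $m_E=\mu\nu$ for some scalar $\mu$, and so $\nu(u)=1/\mu$. It follows that $E$ is a $\xi$-source of $F$ exactly when $F^*$ is a $\xi'$-source of $E^*$. A $\xi$-loop of $Q_0$, read backwards, therefore gives a $\xi'$-loop of $Q$. ∎

### 4.2. Stamps

Below and Dobbins proved that the projective type of a 2-face of a 4-polytope can be prescribed [Bel02; Dob17, Thm. 2.1]. We need that face to be the base of a pyramidal facet, so we include a proof. The devices in §4.2.2 are versions of Richter-Gebert's building blocks [RG96, Ch. 5].

**4.2.1.** A *port* is a facet that is a pyramid over a polygon, its *base*. We use two standard constructions [RG96, Ch. 3].

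*Connected sums.* Two 4-polytopes with projectively equivalent facets can be glued, after a projective transformation, into a polytope whose facets are the remaining facets of both. If the common facet is a pyramid or a prism over a polygon, its vertices lie in a hyperplane in every realization of the sum. That hyperplane cuts the realization into realizations of the two summands.

*Lawrence extensions.* Let $R\subset\mathbb R^3$ be a 3-polytope and let $q\in\mathbb R^3\setminus R$. The polytope

$$\Lambda(R,q)=\operatorname{conv}(R\cup\{q+e_4,\ q+2e_4\})$$

has $R$ as a facet. A 2-face of $R$ whose plane misses $q$ is the base of a port. A 2-face whose plane contains $q$ lies in a facet with both new vertices. In every realization, the line through the new vertices therefore meets the projective hull of $R$ in a point lying on exactly the same face planes as $q$. We again call it $q$.

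**4.2.2.** Consider a projectively invariant condition satisfied by a labeled polygon $G$. We say it can be *forced at $G$* if some 4-polytope has a port whose base is projectively equivalent to $G$ and satisfies the condition in every realization. A *subpolygon* is the convex hull of at least three of the vertices.

*Lemma.*

1. A condition on the vertices of a subpolygon $G_1$ of $G$ can be forced at $G$ if and only if it can be forced at $G_1$.
2. If two conditions can be forced at $G$, so can their conjunction.
3. If the lines of three disjoint chords of $G$ meet at a point outside $G$, their concurrency can be forced at $G$.

*Proof.* Given nonnegative heights on the vertices of $G$, not all zero, let $R$ be the convex hull of $G$ and the lifted vertices $v'$. Let $q$ be the vertical point at infinity, made finite by a projective transformation. In every realization of $\Lambda(R,q)$, each edge $vv'$ lies on two faces whose planes contain $q$. Projection from $q$ to the bottom plane thus sends $v'$ to $v$.

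For (1), use height 1 on $G_1$ and height $\frac12$ elsewhere. The top and bottom faces of $R$ are bases of ports. In every realization, the top face is projectively equivalent to the corresponding subpolygon of the bottom. Glue along either port.

For (2), use height 1 everywhere, and glue two copies of $\Lambda(R,q)$ along the prism $R$. The result has four ports whose bases are always projectively equivalent. Glue to two of them.

For (3), part (1) lets us assume that $G$ is a hexagon in which $v_1v_2$, $v_3v_6$ and $v_4v_5$ are concurrent. After a projective transformation they are parallel. Lift $v_3,v_6$ to height 1 and leave the other vertices at height 0. Then $R$ has the faces

$$G,\qquad v_1v_2v_3'v_6',\qquad v_4v_5v_6'v_3'.$$

In any realization, their three planes share a projective point. It lies on $v_1v_2$, $v_4v_5$ and $v_3'v_6'$. Projecting from $q$ shows that it also lies on $v_3v_6$. ∎

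**4.2.3.** *Proposition.* If $G$ is a rational polygon with at least five vertices, then projective equivalence to $G$ can be forced at $G$.

*Proof.* Choose a smooth, strictly convex body $K$ whose boundary passes through the vertices of $G$. Any finite set of lines crossing $K$ becomes a set of chords once we add their intersections with $\partial K$ as vertices. By §4.2.2, we can force all their concurrencies outside $K$ at once, and afterwards forget the added vertices.

We first force harmonicity. Let $a,b,c,d$ be harmonic lines through a vertex $v$ of $G$, all crossing $K$. There is a line $m$ crossing $K$ that meets these four lines outside $K$. To obtain it, take a secant through $v$ that is closer to the tangent than all four, and translate it slightly so that it meets them behind $v$.

Choose a complete quadrilateral $s_1,\dots,s_4$, with no side through $v$, such that

$$
s_1\cap s_2,\ s_3\cap s_4\in a,\qquad
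s_1\cap s_3,\ s_2\cap s_4\in b,\qquad
s_1\cap s_4\in c,\qquad s_2\cap s_3\in d.
$$

A homology with center $v$ and axis $m$ preserves $a,b,c,d$ and brings the four sides arbitrarily close to $m$. They then cross $K$, while the six intersection points lie outside it. Force these six concurrencies.

In any realization the $s_i$ are distinct and avoid $v$, by convex position. No three are concurrent, since their common point would lie on both $a$ and $b$. The complete quadrilateral theorem now shows that $a,b,c,d$ remain harmonic.

Next, choose a coordinate on the pencil at $v$ in which one edge of $G$ is $\infty$ and the other chords of $G$ at $v$ are integers. The lines with intermediate integer coordinates cross $G$. Forcing the quadruples $(j-1,j+1;j,\infty)$ to be harmonic keeps these coordinates in arithmetic progression. This fixes all cross-ratios among the chords of $G$ at $v$.

Do this at every vertex. Once four vertices are put in their original positions, each further vertex lies on two known lines, and so is in its original position too. ∎

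The resulting equivalence is induced by a linear isomorphism between the cones over the two polygons. Indeed, a linear lift sends each vertex to a multiple $c_i$ of the corresponding vertex. The determinants of cyclically ordered triples have constant sign in both polygons. Hence all products $c_ic_jc_l$ with distinct indices have the same sign, and so do all the $c_i$.

### 4.3. Rigid skeleta

**4.3.1.** Take $Q$ from §4.1.3, and let $Q'$ be obtained by a small rational truncation of every vertex. Each edge $E$ and 2-face $F$ of $Q$ leaves a face $E'$ or $F'$ of $Q'$ with the same span. Each $F'$ has at least six vertices.

Stack a low pyramid on every facet of $Q'$, so that each $F'$ becomes the base of a port. Along one such port for each $F'$, glue a polytope given by §4.2.3. Call the result $P_4$. All the $E'$ and $F'$ are faces of $P_4$.

*Lemma.* For every realization of $P_4$, there is a linear map $A\colon\mathbb R^5\to\mathbb R^5$ that takes the cone over each $F'$ isomorphically onto the cone over its realization, respecting the labels.

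*Proof.* By §4.2, each $F$ has such an isomorphism $A_F$, defined on $\operatorname{span}F$. We show that these maps can be rescaled to fit together.

Let $u$ be a vertex of $Q$. The realizations of the four edges $E'$ with $u\in E$ span pairwise coplanar lines. No three of these lines are coplanar, because distinct 2-faces have distinct planes. The four lines therefore share a projective point, and $A_F(u)$ represents it for every $F\ni u$.

If $F$ and $G$ share an edge $E=uv$, then $A_F$ and $A_G$ agree projectively at $u$ and at the two endpoints of $E'$. They are thus proportional on $\operatorname{span}E$, with a positive factor. The 2-faces at $u$ are connected through their common edges, so we can choose vectors $\tilde u$ such that

$$A_F(u)=\alpha(F,u)\,\tilde u,\qquad\alpha(F,u)>0.$$

For an edge $uv$, the ratio $\alpha(F,u)/\alpha(F,v)$ does not depend on $F\supset uv$. These ratios have product 1 around each 2-face. Since the 2-skeleton of $Q$ is simply connected, we can rescale the $\tilde u$ to make every ratio 1. Rescaling the $A_F$ then gives $A_F(u)=\tilde u$ throughout.

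A vertex of $Q$ and its four neighbors form a basis of $\mathbb R^5$. Define $A$ by $A(u)=\tilde u$ on one such basis. If this identity holds at a vertex $w$ and at its neighbors, then $A=A_F$ on every 2-face through $w$. By simplicity, these faces contain all neighbors of the neighbors of $w$. The identity therefore propagates to every vertex, and $A$ extends every $A_F$. ∎

**4.3.2.** *Theorem.* Let $d\ge4$, and let $P_d$ be the $(d-4)$-fold pyramid over $P_4$. Every realization of $P_d$, with every admissible frame, has a $k$-loop for every $1\le k\le d-3$.

*Proof.* A realization of $P_d$ is an iterated pyramid over a realization of $P_4$. Let $x_0$ be the homogenizing coordinate, and let $x_1,x_2,\dots$ be the coordinates dual to the frame. Admissibility says that $x_0,\dots,x_j$ are independent on the span of every $j$-face.

Each $k$-face is annihilated by a unique functional in $x_{k+1}+\operatorname{span}(x_0,\dots,x_k)$. By [LMP25, §2.3], that face is in the source of a $(k+1)$-face containing it exactly when this functional is positive on the rest of the larger face.

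Choose a set $J$ of $k-1$ apices. The functionals in $\operatorname{span}(x_0,\dots,x_k)$ that vanish on $J$ form a plane; let $\xi_0,\xi_1$ be a basis of it. Choose also

$$\xi_2\in x_{k+1}+\operatorname{span}(x_0,\dots,x_k)$$

vanishing on $J$. By admissibility, all edges and 2-faces of the base are generic for $\xi=(\xi_0,\xi_1,\xi_2)$. Moreover, $E*J$ is in the source of $F*J$ exactly when $E$ is a $\xi$-source of $F$.

Take $A$ from §4.3.1. The triple $\xi\circ A$ is independent, since it is independent on the span of each 2-face of $Q$. By §4.1.3, the polytope $Q$ has a $(\xi\circ A)$-loop. Replacing its faces $E,F$ by $E',F'$ and applying $A$ gives a $\xi$-loop in the base. Its join with $J$ is a $k$-loop. ∎
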